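\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\MIR}{MIR}
\DeclareMathOperator{\poly}{poly}
\newcommand{\Ratio}{\mathsf{MIR}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Tight Communication Bounds for VCG-based Mechanisms\\ with any Number of Submodular Bidders}
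\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how much welfare a \emph{maximal-in-range} (MIR, or VCG-based) mechanism can guarantee in a combinatorial auction with $m$ items and $n$ bidders, each of whom may send $2^k$ bits. For submodular bidders, Qiu and Weinberg~\cite{QW24} placed the optimal approximation ratio between $\Omega(\sqrt{m/(k\log(m/k))})$ and $O(\sqrt{m/k})$, and left the gap open. We close it, and also determine the dependence on $n$. For all $n \geq 2$ and $\Omega(\log m) \leq k \leq m$:
\begin{itemize}
    \item For coverage, submodular, or XOS valuations, the largest fraction of the optimal welfare that an MIR mechanism can guarantee is $1/n + \Theta(\sqrt{k/m})$. With many bidders the optimal ratio is therefore $\Theta(\sqrt{m/k})$, and this holds for subadditive valuations too. At polynomial communication, the lower bound rises from $\Omega(\sqrt{m}/\log m)$ to a tight $\Omega(\sqrt{m/\log m})$.

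    \item For valuations with complements of any fixed order $d \geq 2$ (the class MPH-$d$), the optimal ratio is $\Theta(\min\{n, (m\log(2m/k)/k)^{d/(d+1)}\})$. At polynomial communication and with many bidders, this is $\Theta(m^{d/(d+1)})$.
\end{itemize}
Both lower bounds extend to distributions over MIR mechanisms and to bounded-error protocols. They rest on an extremal theorem which takes the place of the usual shattering arguments: any family of $Q^r$ partitions of a set into $r$ labeled parts embeds a two-party \textsc{SetDisjointness} instance of size $\Omega(Q/r^2)$.
\end{abstract}

\newpage
\setcounter{tocdepth}{1}
\tableofcontents
\newpage

\section{Introduction}

A \emph{combinatorial auction} divides items $M \coloneqq [m]$ among bidders $N \coloneqq [n]$. Bidder $i$ privately knows a monotone valuation $v_i : 2^M \to \mathbb{R}_+$ with $v_i(\emptyset) = 0$. An \emph{allocation} is a tuple $A = (A_1, \dots, A_n)$ of disjoint bundles, which need not cover $M$, and the seller wants its welfare $\sum_i v_i(A_i)$ to be large. The seller cannot afford to read the valuations in full, and must use payments to make honest answers worthwhile for the bidders.

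Either difficulty alone is manageable. Polynomial communication yields a constant fraction of the optimal welfare for submodular and XOS bidders if incentives are ignored~\cite{DNS10}, and the VCG mechanism yields all of it truthfully if communication is free~\cite{Vic61,Cla71,Gro73}. Under both constraints, the best ratio known for a deterministic mechanism is $O(\sqrt{m/\log m})$~\cite{QW24}. It comes from running VCG on a restricted set of allocations. This paper determines how far that method can go.

\subsection{Maximal-in-Range Mechanisms}

Following~\cite{QW24}, call a nonempty set $\calA$ of allocations an \emph{allocation bank}. The \emph{maximal-in-range} (MIR) mechanism for $\calA$ selects a member of $\calA$ with the highest welfare, and VCG payments make it truthful~\cite{NR07}. A \emph{mixed} MIR mechanism first draws its bank from a distribution that does not depend on the valuations.

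Let $\Ratio_\calV(m,n,k)$ be the best approximation ratio of an MIR mechanism for the valuation class $\calV$ in which each bidder sends at most $2^k$ bits. In the statements below, $n \geq 2$ and $C \log m \leq k \leq m$ for a sufficiently large constant $C$. Auctioning all the items as a single bundle secures a $1/n$ fraction of the optimum. Our main theorem says how much more can be bought with communication.

\begin{theorem} \label{thm:Main}
    Let $\calV$ contain all coverage valuations and consist of XOS valuations (for example, let $\calV$ be the submodular valuations). Then
    \[
        \frac{1}{\Ratio_\calV(m,n,k)} \quad = \quad \frac{1}{n} + \Theta\bigg(\sqrt{\frac{k}{m}}\bigg) \enspace ,
    \]
    with absolute implied constants. A deterministic mechanism making simultaneous value queries attains this guarantee. The impossibility holds even for mixed MIR mechanisms implemented by bounded-error protocols.
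\end{theorem}

\begin{corollary} \label{cor:Ratio}
    For coverage, submodular, XOS, and subadditive valuations,
    \[
        \Ratio_\calV(m,n,k) \quad = \quad \Theta\big(\min\{n, \sqrt{m/k}\}\big) \enspace .
    \]
\end{corollary}

Corollary~\ref{cor:Ratio} answers the first open question of Qiu and Weinberg~\cite[Section 6]{QW24}, and shows that their mechanism is an optimal MIR mechanism up to a constant factor. Their lower bound for submodular valuations was $\Omega(\sqrt{m/(k\log(m/k))})$. In terms of the communication needed for ratio $\alpha$ with $n \geq 3\alpha$ bidders, the exponent improves from $\Omega(m/(\alpha^2\log\alpha))$ to the optimal $\Omega(m/\alpha^2)$. For instance, ratio $\sqrt{m}/\log m$ was not previously known to require superpolynomial communication, and we show that it requires $m^{\Theta(\log m)}$ bits.

The same method handles complements. The classes MPH-$d$~\cite{FFI15} interpolate between XOS valuations ($d = 1$) and all monotone valuations ($d = m$).

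\begin{theorem} \label{thm:MPH}
    For every fixed $d \geq 2$,
    \[
        \Ratio_{\textnormal{MPH-}d}(m,n,k) \quad = \quad \Theta\bigg(\min\bigg\{n,\ \Big(\frac{m\log(2m/k)}{k}\Big)^{d/(d+1)}\bigg\}\bigg) \enspace ,
    \]
    where $C$ and the implied constants depend on $d$. The lower bound again holds for mixed MIR mechanisms implemented by bounded-error protocols.
\end{theorem}

Thus the logarithmic factor that~\cite{QW24} save over the mechanism of~\cite{DNS10} can be saved at $d = 1$ and at no higher fixed level. Table~\ref{table:Results} compares the bounds at polynomial communication.

\begin{table}[ht]
    \centering\small
    \renewcommand{\arraystretch}{1.5}
    \begin{tabular}{c|cc}
        Communication & Submodular/XOS/Subadditive & MPH-$d$, fixed $d \geq 2$ \\ \hline
        Mechanisms from~\cite{QW24} & $O(\sqrt{m/\log m})$ & $O(m/\log m)$ \\
        Optimal MIR ratio & $\bm{\Theta(\sqrt{m/\log m})}$ (Cor.~\ref{cor:Ratio}) & $\bm{\Theta(m^{d/(d+1)})}$ (Thm.~\ref{thm:MPH}) \\
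        Lower bounds from~\cite{QW24} & $\Omega(\sqrt{m}/\log m)$ & $\Omega(\sqrt{m}/\log m)$
    \end{tabular}
    \caption{Ratios for $k = \Theta(\log m)$ and $n = m$, with new results in bold. The earlier MPH-$d$ entries are inherited from general and submodular valuations, respectively.}
    \label{table:Results}
\end{table}

\subsection{Technical Highlights}

\textbf{Technical Background: Shattering.}
A bank with a good ratio must contain many different ways of partitioning some set of items~\cite{BDF10}. The lower bounds of~\cite{BDF10,DSS15,QW24} pass from this count to a \emph{shattered} set, whose items can be reassigned independently of one another. In~\cite{QW24} this step costs a factor $\log(m/k)$ in the exponent, and the authors exhibit a bank for which the loss is unavoidable.

\medskip
\textbf{Technical Highlight: The Lower Bounds.}
We work with whole bundles rather than items. View a partition among $r$ bidders as a word of length $r$ whose letters are bundles. Any $r-1$ bundles determine the last one, so no two words differ in exactly one position. This is the only property of partitions that our extremal argument uses. We restrict one bidder to a random list of bundles, erase that bidder's position, and repeat. If many words become adjacent along the way, we find a large induced matching between two bidders, and hence a hard communication problem. If few do, the family shrinks in a controlled way down to a single word, so it was small to begin with.

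It follows that a bank which is easy to optimize divides any set of items among any $r$ bidders in at most $2^{O(kr)}$ ways. Both lower bounds come from this fact and one moment calculation.

\medskip
\textbf{Technical Highlight: The Mechanism.}
With few bidders, we deal the items out at random, which earns a $1/n$ fraction of the optimum in expectation. We then pair up the bidders and offer each pair $k$ separate exchanges. Accepting just the profitable ones gains about a standard deviation per exchange, and these gains add up to $\Omega(\sqrt{k/m})$.

\subsection{Related Work}

Dobzinski and Nisan~\cite{DN11} proved that MIR mechanisms with polynomial communication have ratio $\Omega(m^{1/6})$ for submodular bidders. Daniely, Schapira, and Shahaf~\cite{DSS15} raised the exponent to $1/3$, and Qiu and Weinberg~\cite{QW24} raised it to $1/2$, each up to logarithmic factors. To our knowledge the last of these was the best bound before this paper. In the computational model, the barrier at $1/n$ is known under complexity assumptions~\cite{BDF10}, including for randomized MIR mechanisms~\cite{DFK09}.

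Several of our ingredients are borrowed. From~\cite{QW24} we take the plan of fixing all bundle sizes and reducing from \textsc{SetDisjointness} with bidders who want a bundle from a list; such valuations go back to Nisan and Segal~\cite{NS06}. Fixing the lists of all but two bidders is proposed in~\cite[Appendix C]{QW24} as a way to attack one particular bank, and we show that suitable lists exist for every large family of partitions. Testing a bank on a random additive instance and counting its restrictions is the approach of~\cite{BDF10}. Our random lists were suggested by the random binning that Csisz\'ar and Narayan~\cite{CN04} use for key agreement with helpers, although we use none of their results. Our mechanism builds on the chunks of~\cite{HKMT04} and on the idea in~\cite{QW24} of taking a union of many random banks.

Less is known about lower bounds outside the MIR framework. For arbitrary truthful mechanisms, separations from non-truthful protocols are known only by constant factors and in restricted settings~\cite{AKSW20,RTWZ24}. For deterministic dominant-strategy implementations, Qiu~\cite{Qiu26}, building on~\cite{DRV22}, proves lower bounds of $\Omega((m/k)^{1/5})$ for XOS and $\Omega((m/k)^{1/7})$ for gross substitutes valuations. These are incomparable with ours, since an interactive MIR protocol need not have dominant strategies. On the positive side, universally truthful randomized mechanisms achieve ratio $O(\log\log m)$ for XOS bidders~\cite{RS26}, and a $0.618$ fraction of the optimum for two submodular bidders~\cite{Qiu26}. By Theorem~\ref{thm:Main}, no distribution over polynomial-communication MIR mechanisms achieves either guarantee.

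\section{Preliminaries and Notation}

We write $\OPT(\vec v)$ for the optimal welfare of a profile $\vec v$, and $\MIR_\calA(\vec v)$ for the highest welfare within $\calA$. For $w \in \mathbb{R}^M$, let $w(S) \coloneqq \sum_{j \in S} w_j$. We assume $m \geq 2$, and $\log$ is to base $2$.

\subsection{Valuation Classes}

A valuation is a \emph{coverage} valuation if $v(S) = \sum_{\emptyset \neq U \subseteq M} c_U \one[S \cap U \neq \emptyset]$ with all $c_U \geq 0$. It is \emph{PH-$d$} if $v(S) = \sum_{1 \leq \abs{U} \leq d} c_U \one[U \subseteq S]$ with all $c_U \geq 0$, and it is \emph{MPH-$d$} if it is a pointwise maximum of finitely many PH-$d$ valuations. \emph{XOS} means MPH-$1$. We use the standard inclusions (see~\cite{LLN06})
\[
    \text{additive} \ \subseteq \ \text{coverage} \ \subseteq \ \text{submodular} \ \subseteq \ \text{XOS} \ \subseteq \ \text{subadditive} \enspace .
\]

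\subsection{Formal Statement of Models}

Bidders write on a shared blackboard and may use public randomness. The output is determined by the transcript and the public coins. The \emph{cost} of a protocol is the largest number of bits that any one bidder writes. Our lower bounds therefore apply to total communication as well, and for $n \leq 2^{O(k)}$ the choice between the two measures affects $k$ only by a constant factor. Values are integers whose length is bounded by a fixed polynomial in $m$, large enough to hold our hard instances (which need $O(m)$ bits).

A protocol \emph{optimizes $\calA$ over $\calV$} if, on every profile in $\calV^n$, it outputs a member of $\calA$ whose welfare is $\MIR_\calA(\vec v)$ with probability at least $2/3$. A mixed MIR mechanism has cost $2^k$ if each bank in its support has such a protocol of cost at most $2^k$. Its expected welfare is at most $\E_\calA[\MIR_\calA(\vec v)]$.

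If each bidder can receive only $2^{O(k)}$ different bundles in $\calA$, then asking for all their values at once determines both the allocation and the VCG payments, at cost $2^{O(k)}$. Scaling $k$ down by a constant brings the cost to $2^k$ and changes only the implied constants in our theorems.

We rely on three published results.

\begin{proposition}[\cite{KS92,Raz92}] \label{prop:Disj}
    In \textsc{SetDisjointness} of size $z$, Alice holds $X \subseteq [z]$, Bob holds $Y \subseteq [z]$, and they must decide whether $X \cap Y = \emptyset$. There is a constant $\gamma \in (0,1]$ such that every public-coin protocol with error at most $1/3$ exchanges at least $\gamma z$ bits.
\end{proposition}

\begin{proposition}[Khintchine's Inequality~\cite{Sza76}] \label{prop:Khintchine}
    For reals $w_j$ and independent uniform signs $\xi_j$, we have $\E\abs{\sum_j \xi_j w_j} \geq (\frac12\sum_j w_j^2)^{1/2}$.
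\end{proposition}

\begin{proposition}[{\cite[Section 4]{QW24}}] \label{prop:QW}
    For $\Omega(\log m) \leq k \leq m$, some MIR mechanism is $\sqrt{m/k}$-approximate for subadditive valuations and makes $2^{O(k)}$ simultaneous value queries per bidder.
\end{proposition}

\section{An Optimal MIR Mechanism for XOS Valuations}

This section proves the positive half of Theorem~\ref{thm:Main}. Proposition~\ref{prop:QW} already suffices when $n$ is large, so the task is to improve on $1/n$ when $n$ is small. Take $k$ to be an integer, and fix a grouping of the bidders into pairs, with one bidder left over if $n$ is odd.

\begin{definition}[Swapping Bank]
    Let $(B_{i,c})_{i \in N, c \in [k]}$ partition $M$ into $nk$ possibly empty \emph{cells}. Start from the allocation in which bidder $i$ holds $B_{i,1}, \dots, B_{i,k}$. For each pair $\{i,i'\}$ and each $c \in [k]$, the two bidders may either keep or exchange the cells $B_{i,c}$ and $B_{i',c}$. The \emph{swapping bank} consists of all allocations obtained this way, together with the $n$ allocations that give $M$ to one bidder.
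\end{definition}

A bidder can receive at most $2^k + 2$ different bundles in a swapping bank. For a bank $\calB$, a partition $O = (O_1, \dots, O_n)$ of $M$, and a probability vector $w \in \mathbb{R}_+^M$, define
\[
    Z_\calB(O,w) \quad \coloneqq \quad \max_{A \in \calB} \sum_{i \in N} w(A_i \cap O_i) \quad \in \quad [0,1] \enspace .
\]

\begin{lemma} \label{lemma:Swap}
    Let $2 \leq n \leq 2\sqrt{m/k}$ and $\delta \coloneqq \frac{1}{20}\sqrt{k/m}$. Form a swapping bank $\calB$ by placing each item in an independent, uniformly random cell. Then $\E[Z_\calB(O,w)] \geq 1/n + \delta$ for all $O$ and $w$.
\end{lemma}
\begin{proof}
If some $w(O_i) \geq 1.1/n$, then giving $M$ to bidder $i$ is enough, because $0.1/n \geq \delta$. So assume $w(O_i) < 1.1/n$ for all $i$.

Fix a pair $P = \{i,i'\}$ and $c \in [k]$. Let $O_P \coloneqq O_i \cup O_{i'}$ and $J \coloneqq O_P \cap (B_{i,c} \cup B_{i',c})$. Each $j \in J$ reaches its owner in $O$ under exactly one of the two options. Set $\xi_j = 1$ if that option is to keep the cells, and $\xi_j = -1$ otherwise. The better option contributes
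\[
    \frac12 w(J) + \frac12\Big|\sum_{j \in J} \xi_j w_j\Big| \enspace .
\]
Given $J$, the signs are independent and uniform. By Proposition~\ref{prop:Khintchine} and Cauchy--Schwarz, the absolute value has conditional mean at least $w(J)/\sqrt{2\abs{J}}$ (read as $0$ if $J = \emptyset$). The items of $O_P$ enter $J$ independently with probability $p \coloneqq 2/(nk)$, so Jensen's inequality gives
\[
    \E\bigg[\frac{w(J)}{\sqrt{\abs{J}}}\bigg] \quad = \quad \sum_{j \in O_P} p\, w_j \E\big[\abs{J}^{-1/2} \,\big|\, j \in J\big] \quad \geq \quad \frac{p\, w(O_P)}{\sqrt{1 + p\abs{O_P}}} \enspace .
\]
Summing over $c$, the expected contribution of $P$ is at least
\[
    \frac{w(O_P)}{n} + \frac{w(O_P)}{\sqrt{2n^2 + 4n\abs{O_P}/k}} \enspace .
\]
An unpaired bidder $i$ contributes $w(O_i)/n$ in expectation. Together with the first terms above, this totals $1/n$.

Call $P$ \emph{light} if $\abs{O_P} \leq 8m/n$. For a light pair, the second term is at least $w(O_P)\sqrt{k/(40m)}$. Fewer than $n/4$ bidders lie in pairs that are not light, and their total weight is at most $1.1/4$. An unpaired bidder exists only if $n \geq 3$, and then has weight at most $1.1/3$. Light pairs therefore carry weight at least $1/3$, and their second terms sum to at least $\frac13\sqrt{k/(40m)} \geq \delta$.
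\end{proof}

\begin{theorem} \label{thm:XOSMechanism}
    For $n \geq 2$ and $\Omega(\log m) \leq k \leq m$, some deterministic MIR mechanism guarantees a $1/n + \frac{1}{80}\sqrt{k/m}$ fraction of the optimal welfare for XOS valuations, using $2^{O(k)}$ simultaneous value queries per bidder.
\end{theorem}
\begin{proof}
If $n > 2\sqrt{m/k}$, Proposition~\ref{prop:QW} gives a fraction $\sqrt{k/m} \geq 1/n + \frac12\sqrt{k/m}$. So suppose $n \leq 2\sqrt{m/k}$, and take $\delta$ from Lemma~\ref{lemma:Swap}.

Let $D \coloneqq \lceil 4m/\delta \rceil$. There are at most $(n(D+1))^m$ pairs $(O,w)$ in which every $w_j$ is a multiple of $1/D$. Since $Z_\calB \leq 1$, Lemma~\ref{lemma:Swap} shows that each such pair has $Z_\calB(O,w) \geq 1/n + \delta/2$ with probability at least $\delta/2$. Let $\calA$ be the union of
\[
    y \quad \coloneqq \quad 1 + \big\lceil (2m/\delta)\ln(n(D+1)) \big\rceil \quad = \quad \poly(m)
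\]
independent swapping banks. As $(n(D+1))^m e^{-y\delta/2} < 1$, we can fix $\calA$ so that $Z_\calA \geq 1/n + \delta/2$ on all these pairs. Every probability vector is within $\ell_1$-distance $m/D \leq \delta/4$ of one with denominator $D$, and $Z_\calA(O,\cdot)$ is $1$-Lipschitz in this distance. Hence $Z_\calA(O,w) \geq 1/n + \delta/4$ for all $O$ and $w$.

Now take an XOS profile with $\OPT(\vec v) > 0$, and an optimal allocation $O$ that assigns every item. The additive clauses attaining the values $v_i(O_i)$ give a probability vector $w$ with $v_i(S) \geq \OPT(\vec v) \cdot w(S \cap O_i)$ for all $i$ and $S$. Thus $\MIR_\calA(\vec v) \geq (1/n + \delta/4)\OPT(\vec v)$.

\medskip
\textbf{Communication.} Each bidder has at most $y(2^k+2) = 2^{O(k)}$ possible bundles.
\end{proof}

\section{An Optimal MIR Mechanism for MPH-\texorpdfstring{$d$}{d} Valuations}

For $d \geq 2$, no new mechanism is needed. We analyze the small-bundle mechanism of~\cite{DNS10}, parameterized as in~\cite{QW24}. Write $\lambda \coloneqq \log(2m/k)$, so that $\lambda \geq 1$.

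\begin{theorem} \label{thm:MPHMechanism}
    Fix $d$, let $\log m \leq k \leq m$, and put $q \coloneqq d\lceil k/\lambda \rceil$. Let $\calA$ contain the allocations that give $M$ to one bidder and those that give every bidder at most $q$ items. The MIR mechanism for $\calA$ has ratio $O(\min\{n, (m\lambda/k)^{d/(d+1)}\})$ for MPH-$d$ valuations, and uses $2^{O(k)}$ simultaneous value queries per bidder.
\end{theorem}
\begin{proof}
If $q \geq m$, then $m = O(k)$ and the mechanism is exact. Assume $q < m$. The ratio is at most $n$, since any bidder can be given $M$.

Fix an optimal allocation $O$, and set $\sigma \coloneqq q(m/q)^{1/(d+1)}$. At most $m/\sigma$ bidders have $\abs{O_i} > \sigma$, so these bidders contribute at most $(m/\sigma)\MIR_\calA(\vec v)$ to the optimum.

Give each remaining bidder a uniformly random subset of $O_i$ of size $\min\{q, \abs{O_i}\}$. Because $q - d + 1 \geq q/d$, any fixed set of at most $d$ items of $O_i$ is retained with probability at least $(q/(d\sigma))^d$. Apply this to each term of the PH-$d$ valuation that attains $v_i(O_i)$. It follows that the remaining bidders contribute at most $(d\sigma/q)^d\MIR_\calA(\vec v)$ to the optimum. The ratio is thus at most
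\[
    \frac{m}{\sigma} + \Big(\frac{d\sigma}{q}\Big)^d \quad = \quad (1 + d^d)\Big(\frac{m}{q}\Big)^{d/(d+1)} \quad \leq \quad (1 + d^d)\Big(\frac{m\lambda}{k}\Big)^{d/(d+1)} \enspace .
\]

\textbf{Communication.} There are at most $1 + (em/q)^q$ possible bundles. Since $\log(em/q) \leq \log(em\lambda/k) = O(\lambda)$, this is $2^{O(k + \lambda)} = 2^{O(k)}$.
\end{proof}

\section{Communication Lower Bounds}

We now prove the negative halves of Theorems~\ref{thm:Main} and~\ref{thm:MPH}. Part 1 is the extremal theorem, and makes no reference to auctions. Part 2 uses it to bound the number of partitions in a bank that is cheap to optimize. Part 3 shows that such a bank does poorly on a random instance.

\subsection{Part 1: Large Codes Contain Induced Matchings}

A \emph{code} of length $r$ is a set of \emph{words} $\calC \subseteq \Sigma_1 \times \dots \times \Sigma_r$, where the alphabets $\Sigma_h$ are finite. A word of $\calC$ is \emph{isolated} if no word of $\calC$ differs from it in exactly one position.

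\begin{definition}[Slice]
    Choose distinct positions $i,j$ and a \emph{list} $L_h \subseteq \Sigma_h$ for every $h \notin \{i,j\}$. The resulting \emph{slice} of $\calC$ is the bipartite graph between $\Sigma_i$ and $\Sigma_j$ with edge set
    \[
        \{(x_i,x_j) \ : \ x \in \calC \text{ and } x_h \in L_h \text{ for all } h \notin \{i,j\}\} \enspace .
    \]
    Edges $(F_1,G_1), \dots, (F_z,G_z)$ form an \emph{induced matching} if $(F_a,G_b)$ is an edge only when $a = b$. Let $\mu(\calC)$ be the largest size of an induced matching in any slice of $\calC$.
\end{definition}

\begin{theorem} \label{thm:Code}
    Let $\calC$ be a code of length $r \geq 2$ in which every word is isolated. If $z \geq 1$ and $\mu(\calC) \leq z$, then
    \[
        \abs{\calC} \quad \leq \quad 2(r^2 z)^{r-1} \enspace .
    \]
\end{theorem}
\begin{proof}
Assume $\calC \neq \emptyset$, and let $p \coloneqq 1/(r^2 z)$. Form lists $L_2, \dots, L_r$ by including each letter of each alphabet independently with probability $p$. For $\ell \in [r]$, define the code
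\[
    \calC_\ell \quad \coloneqq \quad \{(x_1, \dots, x_\ell) \ : \ x \in \calC \text{ and } x_h \in L_h \text{ for all } h > \ell\} \enspace ,
\]
and let $\calI_\ell$ be the set of its isolated words. Then $\calI_r = \calC_r = \calC$. Also $\abs{\calI_1} \leq 1$, because two distinct words of length one differ in exactly one position. Each word of $\calC$ meets the conditions defining $\calC_\ell$ with probability $p^{r-\ell}$, so
\begin{equation} \label{eq:Size}
    \E\abs{\calC_\ell} \quad \leq \quad p^{r-\ell}\abs{\calC} \enspace .
\end{equation}
In the first two steps, fix $\ell \geq 2$ and condition on $L_{\ell+1}, \dots, L_r$. This determines $\calC_\ell$ and $\calI_\ell$, and leaves $L_\ell$ random.

\medskip
\textbf{Step I: Counting Conflicts.}
A \emph{conflict} is a pair $(x,y) \in \calI_\ell \times \calC_\ell$ whose words differ in position $\ell$ and in exactly one other position. We count conflicts by their second word.

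Fix $y \in \calC_\ell$ and $j < \ell$. Consider the slice of $\calC$ on positions $j,\ell$ that uses the list $\{y_h\}$ for each $h < \ell$ with $h \neq j$, and the list $L_h$ for each $h > \ell$. Its edges correspond bijectively to the words of $\calC_\ell$ that agree with $y$ outside $\{j,\ell\}$. An isolated word corresponds to an edge that shares no endpoint with any other edge. Such edges form an induced matching, so there are at most $z$ of them. Summing over $y$ and $j$, there are at most $(\ell-1)z\abs{\calC_\ell}$ conflicts.

\medskip
\textbf{Step II: Erasing a Position.}
Say that $x \in \calI_\ell$ \emph{survives} if $x_\ell \in L_\ell$ and $y_\ell \notin L_\ell$ for every conflict $(x,y)$. In a conflict $x_\ell \neq y_\ell$, so both letters lie in $L_\ell$ with probability $p^2$. By a union bound and Step I, the expected number of survivors is at least $p\abs{\calI_\ell} - p^2(\ell-1)z\abs{\calC_\ell}$.

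Let $x$ survive. Then $x' \coloneqq (x_1, \dots, x_{\ell-1})$ lies in $\calC_{\ell-1}$, and we claim that it is isolated there. Suppose instead that $y' \in \calC_{\ell-1}$ differs from $x'$ in exactly one position. By definition, $y'$ extends to some $y \in \calC_\ell$ with $y_\ell \in L_\ell$. If $y_\ell = x_\ell$, then $x$ is not isolated in $\calC_\ell$. If $y_\ell \neq x_\ell$, then $(x,y)$ is a conflict and $x$ does not survive. Both are contradictions.

Distinct survivors give distinct words $x'$, as otherwise they would differ only in position $\ell$. Therefore
\begin{equation} \label{eq:Step}
    \E\big[\abs{\calI_{\ell-1}} \,\big|\, L_{\ell+1}, \dots, L_r\big] \quad \geq \quad p\abs{\calI_\ell} - p^2(\ell-1)z\abs{\calC_\ell} \enspace .
\end{equation}

\textbf{Step III: Adding Up the Losses.}
Let $u_\ell \coloneqq \E\abs{\calI_\ell}/(p^{r-\ell}\abs{\calC})$, so $u_r = 1$. Taking expectations in \eqref{eq:Step} and applying \eqref{eq:Size} gives $u_{\ell-1} \geq u_\ell - p(\ell-1)z$. Hence
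\[
    \frac{1}{p^{r-1}\abs{\calC}} \quad \geq \quad u_1 \quad \geq \quad 1 - pz\binom{r}{2} \quad \geq \quad \frac12 \enspace . \qedhere
\]
\end{proof}

\begin{remark}
    The exponent $r-1$ cannot be lowered. The code $\{x \in (\mathbb{Z}/z\mathbb{Z})^r : \sum_h x_h = 0\}$ has $z^{r-1}$ words, all isolated, and its slices have only $z$ vertices on each side.
\end{remark}

\subsection{Part 2: Low Communication Implies Few Partitions}

To turn a slice into an auction, we need a bidder who wants precisely the bundles on a given list. For submodular valuations, the mild-desires bidders of~\cite{NS06,QW24} would do. The next lemma achieves the same with coverage valuations, using the standard M\"obius representation of set functions (see~\cite{CH12}).

\begin{lemma} \label{lemma:Coverage}
    Let $T \subseteq M$ have size $t$, and put $K \coloneqq 2^{2t+2}$. Let $L$ be a nonempty family of subsets of $T$, all of the same size $a$. There is a coverage valuation $v^L$, with integer values of $O(m)$ bits and depending only on the items in $T$, such that $L$ is exactly the set of maximizers of $v^L(S) - K\abs{S}$ over $S \subseteq T$.
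\end{lemma}
\begin{proof}
Let $f : 2^T \to \{0,1\}$ be the indicator of $L$ if $a \geq 1$, and let $f = 0$ if $a = 0$. In both cases $f(\emptyset) = 0$. Put $\tau \coloneqq 3 \cdot 2^{2t-a}$, which is less than $K$. For $S \subseteq T$, define
\[
    v^L(S) \quad \coloneqq \quad K(1 - 2^{-\abs{S}}) + f(S) + (K - \tau)\abs{S} \enspace ,
\]
and extend to all bundles by $v^L(S) \coloneqq v^L(S \cap T)$. The values are integers of $O(m)$ bits.

The function $s \mapsto K(1 - 2^{-s}) - \tau s$ changes by $2^{2t+2-s} - \tau$ between $s-1$ and $s$. This is positive for $s \leq a$ and negative for $s > a$, so the unique integer maximizer is $s = a$. Since $f$ attains its maximum on every member of $L$ and on no other set of size $a$, the maximizers of $v^L(S) - K\abs{S}$ are as claimed.

It remains to check that $v^L$ is a coverage valuation. For nonempty $U \subseteq T$, let
\[
    c_U \quad \coloneqq \quad -\sum_{V \subseteq U} (-1)^{\abs{U \setminus V}} f(T \setminus V) \enspace ,
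\]
so that $\abs{c_U} \leq 2^t$. M\"obius inversion gives $\sum_{\emptyset \neq U \subseteq V} c_U = f(T) - f(T \setminus V)$ for all $V \subseteq T$. Subtracting the case $V = T \setminus S$ from the case $V = T$ yields $f(S) = \sum_U c_U \one[S \cap U \neq \emptyset]$. Exactly $2^t(1 - 2^{-\abs{S}})$ subsets of $T$ meet $S$, so
\[
    K(1 - 2^{-\abs{S}}) + f(S) \quad = \quad \sum_{\emptyset \neq U \subseteq T} (2^{t+2} + c_U)\one[S \cap U \neq \emptyset] \enspace .
\]
These coefficients are positive, and the remaining term $(K-\tau)\abs{S}$ is a nonnegative additive valuation.
\end{proof}

For bidders $R \subseteq N$ and items $T \subseteq M$, collect the ways in which $\calA$ divides all of $T$ among $R$:
\[
    \calA[R,T] \quad \coloneqq \quad \Big\{(A_i \cap T)_{i \in R} \ : \ A \in \calA,\ T \subseteq \bigcup_{i \in R} A_i\Big\} \enspace .
\]
From now on, let $\kappa \coloneqq \ln(8m^3 2^k/\gamma)$. For $k \geq \log m$ we have $1 \leq \kappa = O(k)$.

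\begin{proposition} \label{prop:Few}
    Suppose a protocol of cost at most $2^k$ optimizes $\calA$ over coverage valuations. Then $\abs{\calA[R,T]} \leq e^{\kappa\abs{R}}$ for all $T \subseteq M$ and all $R \subseteq N$ with $1 \leq \abs{R} \leq m$.
\end{proposition}
\begin{proof}
Let $r \coloneqq \abs{R}$. The case $r = 1$ is immediate, so let $r \geq 2$. Fix sizes $(a_h)_{h \in R}$ summing to $\abs{T}$, let $\Sigma_h$ be the family of $a_h$-subsets of $T$, and let $\calC \coloneqq \calA[R,T] \cap \prod_{h \in R} \Sigma_h$. Two partitions of $T$ cannot differ in exactly one part, so every word of $\calC$ is isolated.

Consider a slice of $\calC$ on bidders $i,j$, with lists $L_h$ and an induced matching $(F_1,G_1), \dots, (F_z,G_z)$ of size $z \geq 1$. The slice has an edge, so its lists are nonempty. We solve \textsc{SetDisjointness} of size $z$ as follows. On inputs $X$ and $Y$, Alice forms $L_i \coloneqq \{F_a : a \in X\}$ and Bob forms $L_j \coloneqq \{G_b : b \in Y\}$. Each bidder $h \in R$ gets the valuation $v_h \coloneqq v^{L_h}$ of Lemma~\ref{lemma:Coverage}, or the zero valuation if $L_h$ is empty. Bidders outside $R$ get the zero valuation.

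Call $A \in \calA$ \emph{satisfying} if $A_h \cap T \in L_h$ for all $h \in R$. The sizes sum to $\abs{T}$, so a satisfying allocation divides all of $T$ among $R$ and restricts to a word of $\calC$. One therefore exists if and only if the slice has an edge $(F_a,G_b)$ with $a \in X$ and $b \in Y$. As the matching is induced, this happens if and only if $X \cap Y \neq \emptyset$.

Suppose $X \cap Y \neq \emptyset$. The welfare of any allocation $A$ is
\[
    \sum_{h \in R} \big(v_h(A_h \cap T) - K\abs{A_h \cap T}\big) + K\sum_{h \in R} \abs{A_h \cap T} \quad \leq \quad \sum_{h \in R} \max_{S \subseteq T} \big(v_h(S) - K\abs{S}\big) + K\abs{T} \enspace .
\]
By Lemma~\ref{lemma:Coverage}, a member of $\calA$ attains equality exactly when it is satisfying. So every welfare maximizer in $\calA$ is satisfying.

Alice and Bob run the protocol, sending each other the messages of bidders $i$ and $j$. They both know every other valuation, and simulate those bidders with public coins. Two further bits tell them whether the output is satisfying, and they report an intersection if it is. They are always right on disjoint inputs, and right with probability at least $2/3$ otherwise. Proposition~\ref{prop:Disj} gives $\gamma z \leq 2 \cdot 2^k + 2$.

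Hence $\mu(\calC) \leq 4 \cdot 2^k/\gamma$. There are at most $(m+1)^{r-1}$ choices of sizes, so Theorem~\ref{thm:Code} yields
\[
    \abs{\calA[R,T]} \quad \leq \quad 2\Big((m+1) \cdot r^2 \cdot \frac{4 \cdot 2^k}{\gamma}\Big)^{r-1} \quad \leq \quad 2e^{\kappa(r-1)} \quad \leq \quad e^{\kappa r} \enspace . \qedhere
\]
\end{proof}

\subsection{Part 3: Few Partitions Imply Low Welfare}

Throughout this part, $\log m \leq k \leq m$ and $\calA$ satisfies the hypothesis of Proposition~\ref{prop:Few}. Choose a number $\nu \leq \min\{n,m\}$ of \emph{active} bidders, and give the other bidders the zero valuation. Assign each item to an independent, uniformly random member of $[\nu]$. This produces \emph{targets} $W_1, \dots, W_\nu$, each of expected size $s \coloneqq m/\nu$. For nonempty $R \subseteq [\nu]$, let
\[
    X_R \quad \coloneqq \quad \max_{A \in \calA} \sum_{i \in R} \abs{A_i \cap W_i} \enspace .
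\]

\begin{lemma} \label{lemma:Moment}
    For all $\theta \geq 0$, we have $\E[(1+\theta)^{X_R}] \leq e^{\kappa\abs{R} + \theta s}$.
\end{lemma}
\begin{proof}
Call $T \subseteq M$ \emph{matched} if $(W_i \cap T)_{i \in R} \in \calA[R,T]$. The targets induce any fixed partition of $T$ among $R$ with probability $\nu^{-\abs{T}}$. By Proposition~\ref{prop:Few}, $T$ is matched with probability at most $e^{\kappa\abs{R}}\nu^{-\abs{T}}$.

If $A$ attains $X_R$, then $\bigcup_{i \in R} (A_i \cap W_i)$ has $X_R$ items, and all its subsets are matched. Thus $(1+\theta)^{X_R} \leq \sum_{T \text{ matched}} \theta^{\abs{T}}$, and
\[
    \E[(1+\theta)^{X_R}] \quad \leq \quad e^{\kappa\abs{R}} \sum_{T \subseteq M} (\theta/\nu)^{\abs{T}} \quad = \quad e^{\kappa\abs{R}}(1 + \theta/\nu)^m \quad \leq \quad e^{\kappa\abs{R} + \theta s} \enspace . \qedhere
\]
\end{proof}

\begin{lemma} \label{lemma:Additive}
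    There is a distribution over additive profiles, depending only on $m,n,k$, for which
    \[
        \E\bigg[\frac{\MIR_\calA(\vec v)}{\OPT(\vec v)}\bigg] \quad \leq \quad \frac1n + 4\sqrt{\frac{\kappa}{m}} \enspace .
    \]
\end{lemma}
\begin{proof}
We may assume $\kappa \leq m$. Take $\nu \coloneqq \min\{n, \lceil \sqrt{m/\kappa} \rceil\}$ and $v_i(S) \coloneqq \abs{S \cap W_i}$ for $i \in [\nu]$. Then $\OPT(\vec v) = m$ and $\MIR_\calA(\vec v) = X_{[\nu]}$. Apply Jensen's inequality to Lemma~\ref{lemma:Moment}, and use $\ln(1+\theta) \geq 2\theta/(2+\theta)$. With $\theta \coloneqq \sqrt{2\kappa\nu/s}$, this gives
\[
    \E[X_{[\nu]}] \quad \leq \quad \frac{\kappa\nu + \theta s}{\ln(1+\theta)} \quad \leq \quad (\kappa\nu + \theta s)\Big(\frac1\theta + \frac12\Big) \quad = \quad \frac{m}{\nu} + \sqrt{2\kappa m} + \frac{\kappa\nu}{2} \enspace .
\]
Our choice of $\nu$ ensures that $m/\nu \leq m/n + \sqrt{\kappa m}$ and $\kappa\nu/2 \leq \sqrt{\kappa m}$. Dividing by $m$ finishes the proof.
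\end{proof}

With complements, a bank may do better by serving a few bidders well than by serving everyone a little. We therefore apply Lemma~\ref{lemma:Moment} to all sets $R$ at once.

\begin{lemma} \label{lemma:Power}
    Let $d \geq 2$, and suppose that $\nu \leq \min\{n,m\}$ satisfies
    \begin{equation} \label{eq:Nu}
        \frac{m \ln \nu}{d\, \nu^{1+1/d}} \quad \geq \quad \kappa + 3\ln m \enspace .
    \end{equation}
    The valuations $v_i(S) \coloneqq \abs{S \cap W_i}^d$ for $i \in [\nu]$ are PH-$d$, and $\E[\MIR_\calA(\vec v)/\OPT(\vec v)] \leq 6e^{2d}/\nu$.
\end{lemma}
\begin{proof}
The value $v_i(S)$ counts the $d$-tuples of items of $W_i$ that lie in $S$, so $v_i$ is PH-$d$. By convexity, $\OPT(\vec v) = \sum_i \abs{W_i}^d \geq \nu s^d$.

For $r \in [\nu]$, let $b_r \coloneqq \max\{r^{-2/3}, \nu^{-1/d}\}$ and $t_r \coloneqq e^2 b_r r s$, and note that $t_r \geq s$. If $\abs{R} = r$, then Markov's inequality and Lemma~\ref{lemma:Moment} with $\theta = t_r/s - 1$ give
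\[
    \Pr[X_R \geq t_r] \quad \leq \quad e^{\kappa r}(es/t_r)^{t_r} \quad = \quad \exp\Big(r\big(\kappa - e^2 s\, b_r \ln(e r b_r)\big)\Big) \enspace .
\]
We have $r \geq b_r^{-3/2}$, and the function $b \mapsto b(1 + \frac12\ln(1/b))$ is increasing on $(0,1]$. Hence
\[
    e^2 b_r \ln(e r b_r) \quad \geq \quad e^2 b_r\Big(1 + \frac12\ln\frac{1}{b_r}\Big) \quad \geq \quad e^2 \nu^{-1/d}\Big(1 + \frac{\ln \nu}{2d}\Big) \quad \geq \quad \frac{\ln \nu}{d\,\nu^{1/d}} \enspace .
\]
By \eqref{eq:Nu}, $\Pr[X_R \geq t_r] \leq m^{-3r}$. There are at most $m^r$ sets $R$ of size $r$. So, except with probability $\sum_{r \geq 1} m^{-2r} \leq 1/m \leq 1/\nu$, every nonempty $R$ has $X_R < t_{\abs{R}}$.

When this holds, in any $A \in \calA$ the $r$-th largest of the numbers $\abs{A_i \cap W_i}$ is less than $t_r/r = e^2 b_r s$. Consequently
\[
    \MIR_\calA(\vec v) \quad \leq \quad e^{2d} s^d \sum_{r=1}^{\nu} b_r^d \quad \leq \quad e^{2d} s^d \sum_{r=1}^{\nu} \Big(r^{-4/3} + \frac1\nu\Big) \quad \leq \quad 5e^{2d} s^d \quad \leq \quad \frac{5e^{2d}}{\nu}\OPT(\vec v) \enspace .
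\]
The exceptional event adds at most $1/\nu$ to the expected ratio.
\end{proof}

\medskip
\textbf{Wrapping Up.}
The distributions in the last two lemmas do not depend on the bank. We can therefore average each bound over the banks of a mixed mechanism, and then fix one profile on which the averaged bound holds.

\begin{proof}[Proof of Theorem~\ref{thm:Main} and Corollary~\ref{cor:Ratio}]
Consider a mixed MIR mechanism of cost $2^k$ for any class containing the coverage valuations. By Lemma~\ref{lemma:Additive}, on some additive profile its expected welfare is at most $(1/n + O(\sqrt{k/m}))\OPT(\vec v)$. Theorem~\ref{thm:XOSMechanism} matches this for XOS valuations, which proves Theorem~\ref{thm:Main}. The same profile gives the lower bound in Corollary~\ref{cor:Ratio}. For its upper bound, use the better of Proposition~\ref{prop:QW} and a second-price auction for $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MPH}]
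The upper bound is Theorem~\ref{thm:MPHMechanism}. For the lower bound, note that MPH-$d$ contains both the coverage valuations and the profiles of Lemma~\ref{lemma:Power}. Let $u \coloneqq m/k$ and $\lambda \coloneqq \log(2u)$. For a constant $\varepsilon \in (0,1/2]$ depending only on $d$, set
\[
    x \coloneqq \varepsilon(u\lambda)^{d/(d+1)} \qquad \text{and} \qquad \nu \coloneqq \min\{n, \lfloor x \rfloor\} \enspace .
\]
We must show that the ratio is $\Omega(\min\{n,x\})$. This is trivial if $\nu < 3$, so assume $\nu \geq 3$. Since $\lambda \leq 2k$, we have $\nu \leq \varepsilon u \lambda \leq m$. By Lemma~\ref{lemma:Power}, it is enough to verify \eqref{eq:Nu}.

From $x \geq \varepsilon u^{2/3}$ and $\ln x \geq 1$, we get $\lambda \leq 1 + \frac32\log(x/\varepsilon) \leq 4(1 + \ln(1/\varepsilon))\ln x$. The function $y \mapsto y^{1+1/d}/\ln y$ is increasing for $y \geq 3$, so
\[
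    \frac{\nu^{1+1/d}}{\ln \nu} \quad \leq \quad \frac{x^{1+1/d}}{\ln x} \quad \leq \quad \frac{\varepsilon u \lambda}{\ln x} \quad \leq \quad 4\varepsilon\Big(1 + \ln\frac1\varepsilon\Big)\frac{m}{k} \enspace .
\]
As $\kappa + 3\ln m = O(k)$, the right side is at most $m/(d(\kappa + 3\ln m))$ once $\varepsilon$ is small enough. This is \eqref{eq:Nu}.
\end{proof}

\section{Conclusion}

The optimal ratio of an MIR mechanism is now known up to a constant factor for coverage, submodular, XOS, and subadditive valuations, and for each fixed level of the MPH hierarchy. This covers any number of bidders and every communication budget above a fixed polynomial. In each case simultaneous value queries attain the optimum, so interaction and randomizing over banks gain at most a constant factor. Two questions remain.

\medskip
\textbf{Few Subadditive Bidders.}
The impossibility in Theorem~\ref{thm:Main} applies to subadditive valuations, but our analysis of swapping banks needs additive clauses. We do not know whether $1/n + \Omega(\sqrt{k/m})$ is attainable for subadditive bidders when $n$ is much smaller than $\sqrt{m/k}$.

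\medskip
\textbf{Other Truthful Mechanisms.}
Our results give no lower bound for general deterministic truthful mechanisms. Proposition~\ref{prop:Few} needs exact optimization over a fixed bank, and a posted-price mechanism, for example, can have a very large range while communicating little. The results do show that any asymptotic improvement on $\sqrt{m/\log m}$ with polynomial communication must come from a mechanism that is not MIR.

\appendix

\section{Collection Disjointness}

Qiu and Weinberg~\cite[Appendix C]{QW24} single out the following problem as an obstacle to closing their gap. In \textsc{CollectionDisjointness}, each of $n \geq 2$ players holds a family of $\ell$-subsets of $[n\ell]$, and they must decide whether one set can be picked from each family so that the picks are pairwise disjoint. They ask where its communication complexity lies between $2^{\Theta(\ell)}$ and $2^{\Theta(\ell\log n)}$, and suspect the latter. Theorem~\ref{thm:Code} confirms this.

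\begin{proposition}
    The total randomized communication needed for \textsc{CollectionDisjointness} is $\Omega(n^{\ell-2}/\ell)$, and $n(en)^\ell$ bits suffice deterministically. For $\ell \geq 3$, the complexity is therefore $2^{\Theta(\ell\log n)}$.
\end{proposition}
\begin{proof}
Each player can announce their entire family with $\binom{n\ell}{\ell} \leq (en)^\ell$ bits.

For the lower bound, let $\calC$ be the code of all ordered partitions of $[n\ell]$ into $n$ sets of size $\ell$. All its words are isolated. Its size is the largest of the $\binom{n\ell+n-1}{n-1} \leq (e(2\ell+1))^{n-1}$ multinomial coefficients that sum to $n^{n\ell}$. Theorem~\ref{thm:Code} now gives
\[
    \mu(\calC) \quad \geq \quad \frac{(\abs{\calC}/2)^{1/(n-1)}}{n^2} \quad \geq \quad \frac{n^{\ell-2}}{2e(2\ell+1)} \enspace .
\]
Take a slice on players $i,j$ with an induced matching $(F_a,G_a)_{a \in [\mu(\calC)]}$. Give player $i$ the family $\{F_a : a \in X\}$, give player $j$ the family $\{G_b : b \in Y\}$, and give every other player their list from the slice. Disjoint picks exist if and only if $X \cap Y \neq \emptyset$, so Proposition~\ref{prop:Disj} applies.
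\end{proof}

\end{document}
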